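\documentclass[a4paper,11pt]{amsproc}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[colorlinks]{hyperref}
\usepackage{amsrefs}

\title{Quadratic maps and actions of wreath products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
Jamneshan and Thom classified Leibman's quadratic maps on an arbitrary group $G$ by computing the universal group ${\rm Pol}_2(G)$ through which they factor. We give a short, self-contained proof of their theorem. A unital quadratic map from $G$ to $H$ makes the wreath product $G^{ab}\wr G$ act on the set $G^{ab}\times H$, and the classifying homomorphism is read off from one fibre of this action. As a by-product, we obtain an explicit constant in their stability theorem for approximate polynomial maps on perfect groups.
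\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\varphi\colon G\to H$ be a map between groups. Its \emph{finite differences} are the maps
\[
(\Delta_g\varphi)(x):=\varphi(gx)\varphi(x)^{-1},\qquad g,x\in G,
\]
and $\Delta_{g_1,\dots,g_k}$ stands for $\Delta_{g_1}\circ\cdots\circ\Delta_{g_k}$. When $G$ is finite and $H={\rm U}(n)$, the average normalized trace of the $k$-fold differences is the $2^k$-th power of the Gowers norm $\|\varphi\|_{U^k}$. For $k=2$, the inverse theory of this norm is due to Gowers and Hatami \cite{gh}. For general $k$, the norm equals one exactly when all $k$-fold differences are trivial, which leads to the following notion of Leibman \cite{leibman}.

\begin{definition}
A map $\varphi\colon G\to H$ is \emph{polynomial of degree $d$} if $\Delta_{g_1,\dots,g_{d+1}}\varphi\equiv 1$ for all $g_1,\dots,g_{d+1}\in G$. It is \emph{quadratic} if this holds with $d=2$, and \emph{unital} if $\varphi(1)=1$. The unital quadratic maps form the set ${\rm Quad}(G,H)$.
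\end{definition}

Jamneshan and Thom \cite{jt} determined ${\rm Quad}(G,H)$ for all groups $G$ and $H$. To state their result, write $A:=G^{ab}$ additively, with quotient map $g\mapsto\bar g$, and let $\omega(G)\subseteq\mathbb Z[G]$ be the augmentation ideal. Tensor products are taken over $\mathbb Z$, and $G$ acts on them by left multiplication in the first factor. Let
\[
P:=(\omega(G)\otimes A)\rtimes_\psi G,\qquad \psi(g,x):=(g-1)\otimes\bar x,
\]
be the twisted crossed product, that is, the set $(\omega(G)\otimes A)\times G$ with the multiplication
\begin{equation}\label{eq:mult}
(\xi,g)(\eta,x):=\bigl(\xi+g\eta+(g-1)\otimes\bar x,\;gx\bigr).
\end{equation}
The following statement combines Theorems 1.2 and 1.3 of \cite{jt}.

\begin{theorem}[Jamneshan--Thom]\label{thm:main}
For any group $G$, the map $q\colon G\to P$, $q(g):=(0,g)$, is unital and quadratic. For every group $H$ and every $\varphi\in{\rm Quad}(G,H)$, there is exactly one homomorphism $\Psi\colon P\to H$ with $\varphi=\Psi\circ q$. Thus $\Psi\mapsto\Psi\circ q$ is a natural bijection
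\[
\hom(P,?)\to{\rm Quad}(G,?),
\]
and the functor ${\rm Quad}(G,?)$ is represented by
\[
{\rm Pol}_2(G)\cong(\omega(G)\otimes G^{ab})\rtimes_\psi G.
\]
\end{theorem}

This theorem has since been applied to polynomial Wiener--Wintner theorems \cite{bjt}, to cubic maps \cite{at}, and to permutation stability \cite{moravec}. The proof in \cite{jt} defines ${\rm Pol}_2(G)$ by a presentation and analyzes it as an extension of $G$. It derives a twisted cocycle identity for the normalized differences of a quadratic map, shows that the differences in any two directions commute, finds generators for the kernel of ${\rm Pol}_2(G)\to G$, and computes the module structure and the factor set. The resulting surjection $P\to{\rm Pol}_2(G)$ is then inverted.

We replace all of these steps by one group action. Given $\varphi$, the groups $A$ and $G$ both act on the set $A\times H$. A one-line computation shows that together they define an action of the wreath product $A\wr G$. The stabilizer of the fibre $\{0\}\times H$ is $P$, and it acts on this fibre by left multiplications. This is the homomorphism $\Psi$. All we need to know about $\varphi$ is that each difference $\Delta_g\varphi$, taken by itself, is an affine map on $A$.

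Several ingredients come from earlier work. The fact just mentioned (Lemma~\ref{lem:quad}) is contained in \cite{jt}*{Lemma 2.1 and Proposition 2.4}; we prove it directly, keeping their idea of comparing $g$ with $g^{-1}$. The wreath product $\mathbb Z\wr\mathbb Z$ was linked to quadratic maps on $\mathbb Z$ by Due\~nez and Iovino \cite{di}. Closest to this article, Moravec \cite{moravec} established a split exact sequence
\[
1\to{\rm Pol}_2(G)\to G^{ab}\wr G\to G^{ab}\to1
\]
as a consequence of Theorem~\ref{thm:main}. Our contribution is to prove the universal property of this kernel directly, so that Theorem~\ref{thm:main} becomes the consequence. Obtaining a homomorphism on a subgroup from an action of the ambient group is a classical device, used for instance in the proof of the Nielsen--Schreier theorem by Ribes and Steinberg \cite{rs}. Finally, starting from an explicit model instead of a presentation is how Hartl \cite{hartl} treats a narrower class of quadratic maps, whose universal group is a central extension of $G$; see also \cite{jp}.

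Section~\ref{sec:basic} contains two elementary lemmas, and Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. No result of the papers above is assumed.

Section~\ref{sec:approx} records a by-product, which is not needed for Theorem~\ref{thm:main}. Suppose that $H$ carries a bi-invariant metric $\partial$. As in \cite{jt}, a unital map $\varphi\colon G\to H$ is a \emph{uniform $\varepsilon$-polynomial of degree $d$} if all the elements $(\Delta_{g_1,\dots,g_{d+1}}\varphi)(1)$ lie within distance $\varepsilon$ of $1$.

\begin{proposition}\label{prop:approx}
Let $k,d\geq1$, and suppose that each element of $G$ is a product of at most $k$ commutators. If $\varphi\colon G\to H$ is a uniform $\varepsilon$-polynomial of degree $d$, then
\[
\partial\bigl(\varphi(gx),\varphi(g)\varphi(x)\bigr)\leq(7k-1)^{d-1}\varepsilon
\qquad\text{for all }g,x\in G.
\]
\end{proposition}

This is \cite{jt}*{Theorem 1.7} with $7k-1$ in place of a constant $c(k)$, which is obtained there by an ultraproduct argument that gives no explicit bound.

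\section{Basic results}\label{sec:basic}

For a unital map $\varphi\colon G\to H$ and $g\in G$, define $\lambda_g\colon G\to H$ by
\begin{equation}\label{eq:lambda}
\varphi(gx)=\lambda_g(x)\,\varphi(g)\,\varphi(x).
\end{equation}

\begin{lemma}\label{lem:quad}
A unital map $\varphi$ is quadratic if and only if every $\lambda_g$ is a homomorphism. In that case, every $\lambda_g$ factors through $A=G^{ab}$.
\end{lemma}

\begin{proof}
A map $f$ has degree one if and only if its differences are constant, that is, $f(xy)f(y)^{-1}=f(x)f(1)^{-1}$ for all $x,y$. This says that $x\mapsto f(x)f(1)^{-1}$ is a homomorphism. Taking $f=\Delta_g\varphi$ gives the first claim.

Put $s:=\varphi(g^{-1})$. By \eqref{eq:lambda}, the product $\lambda_{g^{-1}}(gx)\,s\,\lambda_g(x)$ equals $\varphi(g)^{-1}$ for every $x$. Comparing with $x=1$, we get
\begin{equation}\label{eq:inverse}
\lambda_g(x)=s^{-1}\,\lambda_{g^{-1}}(gx)^{-1}\lambda_{g^{-1}}(g)\,s.
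\end{equation}
If $\varphi$ is quadratic, the right-hand side is $s^{-1}\lambda_{g^{-1}}(x)^{-1}s$. Hence $\lambda_g$ both preserves and reverses products, so its image is abelian.
\end{proof}

The restricted wreath product $A\wr G$ is the ordinary semidirect product $(\mathbb Z[G]\otimes A)\rtimes G$. We write its elements in angle brackets, so that
\[
\langle\xi,g\rangle\langle\eta,x\rangle=\langle\xi+g\eta,gx\rangle.
\]
It is generated by the elements $\langle1\otimes a,1\rangle$ and $\langle0,g\rangle$. The next lemma is the standard way of making it act on a set.

\begin{lemma}\label{lem:wreath}
Let $\sigma$ and $\tau$ be actions of $A$ and $G$ on a set $X$. Suppose that $\tau_g\sigma_a\tau_g^{-1}$ commutes with $\sigma_b$ for all $g\in G$ and $a,b\in A$. Then $A\wr G$ acts on $X$, with $\langle1\otimes a,g\rangle$ acting as $\sigma_a\tau_g$.
\end{lemma}

\begin{proof}
Conjugating the hypothesis by elements of $\tau(G)$, we see that the groups $\tau_g\sigma(A)\tau_g^{-1}$, $g\in G$, commute with one another. Therefore $\rho(g\otimes a):=\tau_g\sigma_a\tau_g^{-1}$ defines an action of $\mathbb Z[G]\otimes A=\bigoplus_g g\otimes A$. It satisfies $\rho(g\xi)=\tau_g\rho(\xi)\tau_g^{-1}$, so $\langle\xi,g\rangle\mapsto\rho(\xi)\tau_g$ is a homomorphism.
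\end{proof}

\section{The computation of \texorpdfstring{${\rm Pol}_2(G)$}{Pol2(G)}}\label{sec:proof}

We first locate $P$ inside the wreath product. Consider the homomorphism
\[
\chi\colon A\wr G\to A,\qquad
\chi\Bigl\langle\sum_x x\otimes a_x,\;g\Bigr\rangle:=\bar g-\sum_x a_x.
\]
Since $\mathbb Z[G]=\omega(G)\oplus\mathbb Z$, the elements $\sum_x x\otimes a_x$ with $\sum_x a_x=0$ form the subgroup $\omega(G)\otimes A$. Hence
\[
j(\xi,g):=\langle\xi+1\otimes\bar g,\;g\rangle
\]
is a bijection from $P$ onto $\ker\chi$. Moreover,
\begin{align*}
j(\xi,g)\,j(\eta,x)&=\langle\xi+g\eta+1\otimes\bar g+g\otimes\bar x,\;gx\rangle\\
&=j\bigl(\xi+g\eta+(g-1)\otimes\bar x,\;gx\bigr).
\end{align*}
Thus \eqref{eq:mult} is a group law and $j\colon P\to\ker\chi$ is an isomorphism.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The map $q$ is unital, and \eqref{eq:mult} gives
\[
q(g)q(x)=\bigl((g-1)\otimes\bar x,\,1\bigr)\,q(gx).
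\]
So the maps $\lambda_g$ attached to $q$ are the homomorphisms $x\mapsto((1-g)\otimes\bar x,1)$, and $q$ is quadratic by Lemma~\ref{lem:quad}. The same identity shows that $q(G)$ generates $P$, because the tensors $(g-1)\otimes\bar x$ generate $\omega(G)\otimes A$ and $(\xi,g)=(\xi,1)q(g)$. In particular, $\Psi$ is unique if it exists.

Now let $\varphi\in{\rm Quad}(G,H)$. By Lemma~\ref{lem:quad}, we may regard the maps $\lambda_g$ attached to $\varphi$ as homomorphisms $A\to H$. For $a\in A$ and $g\in G$, define maps of $A\times H$ to itself by
\[
\sigma_a(u,h):=(u-a,\;h),\qquad
\tau_g(u,h):=\bigl(u+\bar g,\;\lambda_g(u)\varphi(g)h\bigr).
\]
Clearly $\sigma$ is an action of $A$. Every point of $A\times H$ has the form $(\bar x,\varphi(x)h)$, and \eqref{eq:lambda} says that
\[
\tau_g\bigl(\bar x,\;\varphi(x)h\bigr)=\bigl(\overline{gx},\;\varphi(gx)h\bigr).
\]
Hence $\tau$ is an action of $G$. Replacing $u$ by $u-a$ in $\tau_g(u,h)$ subtracts $a$ from the first coordinate and multiplies the second on the left by $\lambda_g(-a)$. In other words,
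\begin{equation}\label{eq:conj}
\tau_g\sigma_a\tau_g^{-1}(u,h)=\bigl(u-a,\;\lambda_g(-a)h\bigr).
\end{equation}
This map commutes with every $\sigma_b$. By Lemma~\ref{lem:wreath}, the group $A\wr G$ acts on $A\times H$.

Each $w\in A\wr G$ adds $\chi(w)$ to the first coordinate and commutes with right multiplication by $H$ on the second, since this is true for the generators, which act as $\sigma_a$ and $\tau_g$. Consequently, for each $p\in P$ there is an element $\Psi(p)\in H$ such that
\[
j(p)\cdot(0,h)=(0,\Psi(p)h)\qquad\text{for all }h\in H.
\]
As this is an action, $\Psi\colon P\to H$ is a homomorphism. Finally, $j(q(g))=\langle1\otimes\bar g,g\rangle$ acts as $\sigma_{\bar g}\tau_g$, which sends $(0,1)$ to $(0,\varphi(g))$. Thus $\Psi\circ q=\varphi$.
\end{proof}

\begin{remark}
The action is not hard to find. If $\Psi$ exists, then $P$ acts on $H$ by left multiplication, and the induced $(A\wr G)$-set is $A\times H$. The gain in passing from $P$ to $A\wr G$ is that the larger group is generated by two subgroups subject to a single family of commutation relations, and these can be read off from \eqref{eq:conj}. For example, we never had to show that the images of $\lambda_g$ and $\lambda_x$ commute for $g\neq x$. This now follows from $\lambda_g(a)=\Psi((1-g)\otimes a,1)$.
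\end{remark}

\section{Approximate polynomial maps on perfect groups}\label{sec:approx}

If $G$ is perfect, then Lemma~\ref{lem:quad} already shows that unital quadratic maps on $G$ are homomorphisms. Keeping track of errors in its proof gives the quantitative statement.

\begin{proof}[Proof of Proposition~\ref{prop:approx}]
Write $u\approx_\delta v$ if $\partial(u,v)\leq\delta$, and define $\lambda_g\colon G\to H$ by \eqref{eq:lambda}. Then
\[
(\Delta_{x,g}\varphi)(1)=\lambda_g(x),\qquad
(\Delta_{y,x,g}\varphi)(1)=\lambda_g(xy)\lambda_g(y)^{-1}\lambda_g(x)^{-1}.
\]
By bi-invariance, the quantity to be estimated is $\partial(\lambda_g(x),1)$, so there is nothing to prove for $d=1$.

Let $d=2$, so that $\lambda_g(xy)\approx_\varepsilon\lambda_g(x)\lambda_g(y)$ for all $g,x,y$. Fix $g$, and put $\lambda:=\lambda_g$ and $\nu(x):=s^{-1}\lambda_{g^{-1}}(x)^{-1}s$ with $s=\varphi(g^{-1})$. Identity \eqref{eq:inverse} holds for every unital map and gives $\lambda(x)\approx_\varepsilon\nu(x)$. Hence
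\[
\lambda(xy)\approx_\varepsilon\nu(xy)\approx_\varepsilon\nu(y)\nu(x)
\approx_{2\varepsilon}\lambda(y)\lambda(x)\approx_\varepsilon\lambda(yx).
\]
For the commutator $z=xyx^{-1}y^{-1}$, we obtain $\lambda(z)\lambda(yx)\approx_\varepsilon\lambda(xy)\approx_{5\varepsilon}\lambda(yx)$, and so $\lambda(z)\approx_{6\varepsilon}1$. Every element of $G$ is a product $z_1\cdots z_k$ of commutators, some possibly trivial, and
\[
\lambda(z_1\cdots z_k)\approx_{(k-1)\varepsilon}\lambda(z_1)\cdots\lambda(z_k)\approx_{6k\varepsilon}1.
\]
This settles the case $d=2$.

For $d>2$, let $f:=\Delta_{g_4,\dots,g_{d+1}}\varphi$. The unital map $x\mapsto f(x)f(1)^{-1}$ has the same differences as $f$, so it is a uniform $\varepsilon$-polynomial of degree two. By the previous case, $(\Delta_{x,g}f)(1)\approx_{(7k-1)\varepsilon}1$ for all $x,g$. Thus $\varphi$ is a uniform $(7k-1)\varepsilon$-polynomial of degree $d-1$, and we conclude by induction.
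\end{proof}

\end{document}
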